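# Ignorance in Equilibrium: Competitive Screening with Multidimensional Types and (Free) Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies which internal information systems survive when firms compete for privately informed managers. We first solve a general class of competitive markets with adverse selection, in which types may have any dimension and need not be ordered. An equilibrium exists, and its payoffs are unique. When types form a convex set of beliefs, each type's payoff is the value of a convex shortest-path problem, and global incentive constraints never bind. We then allow firms that cannot commit to an investment policy to choose any information system at no cost. They choose systems with false positives and no false negatives, which we obtain in closed form. When the manager's personal cost of investment is small, competition dissipates almost the entire social value of information.

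## 1 Introduction

Firms decide how much to learn about their projects, and they compete for the managers who run them. Feng, Wang, Wu, and Zhang (2023) show that learning and hiring are linked, because noise in a firm's internal signal discourages weak managers from applying. Their model has one firm, a binary signal, and contracts restricted by a truth-telling requirement. They treat the choice of information numerically and leave competition open. This leaves the question of which information systems firms adopt when they may choose any system and must bid against one another.

The question runs into a gap in the theory of adverse selection. That theory gives sharp predictions for competitive markets when types can be ranked. A manager who knows how likely his project is to succeed or fail in each of several ways has no natural rank. Neither does an insurance customer who knows his whole distribution of losses.

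Our first two results address this gap. Theorem 1 shows that an equilibrium exists, that its payoffs are unique, and that no type subsidizes another. The type space is any compact metric space. The main assumption holds whenever a contract can be amended to give the agent a small share of the firm's profit and loss, since exactly the profitable types welcome such a share.

Theorem 2 computes the equilibrium when types form a convex set of beliefs. The rent of type $\theta$ is

$$R^*(\theta)=\inf_{z}\int_0^T \max_{x}\,\big[\pi_x(z_t)-u_x(\dot z_t)\big]\,dt .$$

Here $x$ ranges over contracts, $u_x$ and $\pi_x$ are the payoffs of the agent and the firm, and $z$ ranges over paths from $\theta$ to zero in the cone of types. The formula takes the place of the differential equation that describes the one-dimensional equilibrium.

Next, we apply these results to information design. Theorem 4 gives a closed form for projects with any number of outcomes, provided each kind of failure is serious. Theorem 5 treats the technology of Feng et al. with success probabilities covering all of $[0,1]$, and finds a unique equilibrium for every atomless distribution. Although perfect information is free, almost no employer uses it. Better managers receive higher wages and work under noisier systems, and the best work for firms that always invest.

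Finally, we study welfare. As the manager's personal cost of investment vanishes, total surplus falls to its level in an economy where nobody has any information. Requiring perfect information can then benefit almost every manager. If the average manager is weak, however, the same requirement eliminates all surplus.

## 2 Related Literature

Our paper is closest to the literature on competitive screening that follows Rothschild and Stiglitz (1976) and Riley (1979). Our entry condition is in the spirit of Cho and Kreps (1987), Gale (1996), and Guerrieri, Shimer, and Wright (2010). The last of these proves existence and uniqueness of payoffs for finitely many types, under monotonicity and sorting assumptions, and allows for search frictions, which we omit. Azevedo and Gottlieb (2017) prove existence with multidimensional types, but not uniqueness. Guerrieri and Shimer (2018) and Farinha Luz, Gottardi, and Moreira (2023) study multidimensional markets whose contracts are too coarse to separate types.

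Two ingredients of Theorem 1 are classical. One is cream-skimming. The other is the best allocation that is profitable type by type (Myerson, 1983; Maskin and Tirole, 1992; Dosis, 2019). Engers (1987) constructs a Pareto-dominant separating allocation with many signals and characteristics, under a condition that links signaling costs to product value. Quinzii and Rochet (1985) solve a multidimensional signaling model with linear, separable costs. We need neither an order on types nor a functional form for costs.

The method behind Theorem 2 comes from Hamilton–Jacobi theory. We borrow the representation of maximal subsolutions by minimal path costs (Lions, 1982) and the convexity of value functions with jointly convex costs (Rockafellar and Wolenski, 2000). Our contribution is to show that competitive screening has this convex structure, and that convexity delivers global incentive compatibility.

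Our paper also relates to work on the benefits of ignorance under limited commitment (Crémer, 1995; Arya, Glover, and Sivaramakrishnan, 1997) and on tests that induce self-selection (Guasch and Weiss, 1981). Hancart (2025) and Camboni, Niu, Pai, and Vohra (2025) study competing designers of information about applicants or their effort, whereas our firms design information about projects. Bénabou and Tirole (2016) and Marinovic and Povel (2017) show that competition for talent distorts pay. In our model it also distorts what firms know.

## 3 Model

Section 3.1 describes the environment, Section 3.2 discusses its assumptions, and Section 3.3 defines equilibrium.

### 3.1 Timing of Events

There is a unit mass of managers and free entry of firms. Everyone is risk-neutral and has an outside option of zero.

A project is in one of finitely many states $\omega\in\Omega=G\cup B$, with $G$ and $B$ nonempty. Investment costs the firm $k_\omega>0$, costs the manager $c_\omega>0$, and yields output $r_\omega$. Hiring a manager costs the firm $v>0$. In a failure state $j\in B$ we have $r_j=0$. In a success state $i\in G$ we have $n_i\equiv r_i-k_i-c_i>v$.

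A manager's private type $\theta$ is the probability distribution of the state under his management. Types are distributed according to $F$, whose support is $\Theta$.

At date 0, firms post offers. An offer consists of a hiring probability $m$, a wage $w_\omega\in[0,r_\omega]$ paid out of output, and an information system, which assigns a distribution of signals to each state. Each manager applies to at most one offer. At date 1, a firm that has hired privately observes its signal and decides whether to invest. At date 2, payoffs are realized.

The *binary model* has one success state with output 1, one failure state, and costs $k$ and $c$ in both. There we identify $\theta$ with the probability of success and write $n=1-k-c$. This is the technology of Feng et al., with the hiring cost added.

### 3.2 Discussion of Assumptions

As in Feng et al., the information system is public, its signal is unverifiable, and the firm cannot commit to an investment rule. All systems are free, so any noise is deliberate.

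The hiring cost gives firms a reason to screen. The single firm of Feng et al. screens because it has only one position to fill. Under free entry, $v$ is the cost of a position.

### 3.3 Optimization Objectives and Equilibrium

An offer and an investment rule generate a *contract* $x=(m,a,b)$. In state $\omega$, $a_\omega$ is the probability that an applicant is hired and investment is made, and $b_\omega=a_\omega w_\omega$ is his expected pay. The set $X$ of contracts is given by $0\le a_\omega\le m\le1$ and $0\le b_\omega\le r_\omega a_\omega$. The null contract $0$ represents unemployment.

The manager and the firm receive

$$u_x(\omega)=b_\omega-c_\omega a_\omega,\qquad \pi_x(\omega)=(r_\omega-k_\omega)a_\omega-b_\omega-vm .$$

We write $u_x(\theta)$ and $\pi_x(\theta)$ for the expectations under $\theta$. A contract is *credible* at a belief about the manager if it is generated by an investment rule that is optimal after every signal, given that belief.

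An allocation is a distribution $\mu$ on $\Theta\times X$ with first marginal $F$. The *rent* $R(\theta)$ is the largest payoff that type $\theta$ can obtain from the null contract or from a contract in the support of the second marginal. The allocation is an *equilibrium* if three conditions hold.

- **(E1)** Managers optimize: $u_x(\theta)=R(\theta)$, $\mu$-almost surely.
- **(E2)** Almost every contract earns zero expected profit on its applicants and is credible at their distribution.
- **(E3)** No entrant has a sure profit. That is, there is no $x$ with $u_x>R$ for some type such that $\pi_x>0$ throughout $\{u_x\ge R\}$ and $x$ is credible at every belief on that set.

Condition (E3) is weak, since it excludes only entry that is profitable whoever applies. Uniqueness under (E3) therefore carries over to any more demanding entry condition. As in competitive search, an entrant may fear that the least profitable of the interested managers will come. We do not claim existence for the Nash game of Rothschild and Stiglitz, in which an entrant can count on serving all of them.

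## 4 Model Solution

Section 4.1 solves general markets in which firms can commit. Section 4.2 shows that this solution applies to our firms, which cannot. Section 4.3 derives the equilibrium information systems. All proofs are in Appendix B.

### 4.1 Managerial Rent

A *market* consists of:

- a compact metric type space $\Theta$ and a distribution $F$ with full support;
- a compact convex set $X$ of contracts in a normed space, including a null contract with zero payoffs;
- payoffs $u_x(\theta)$ and $\pi_x(\theta)$ that are jointly continuous and are affine in $x$.

Convexity amounts to allowing lotteries. An equilibrium of a market is defined by (E1)–(E3) without the credibility requirements.

A contract $x$ *supports* a function $R$ at $\theta$ if $u_x\le R$ on $\Theta$ and $u_x(\theta)=R(\theta)$. A function $R\ge0$ is *safe* if it is supported at every $\theta$ by some contract with $\pi_x(\theta)\ge0$. Safe functions are thus the rents from incentive-compatible menus that lose money on no type. Let $R^*$ be their pointwise supremum.

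**Assumption 1.** There is a contract $x^0$ such that $u_{x^0}<0$ on $\Theta$, and $\pi_{x^0}(\theta)>0$ for every $\theta$ that admits a contract with $u_x(\theta)>0$ and $\pi_x(\theta)\ge0$.

Unpaid work is the natural example. For the second assumption, call $x$ *separable* if, for every $\theta$ with $\pi_x(\theta)>0$, some contract $y$ satisfies $u_y(\theta)>u_x(\theta)$ and $u_y\le u_x$ on $\{\pi_x\le0\}$.

**Assumption 2.** If $u_x(\theta)\ge0$ and $\pi_x(\theta)>0$ for some $\theta$, then $x$ is separable.

This assumption requires no ranking of types. In particular, $x$ is separable whenever some contract $y$ and some $\eta>0$ satisfy

$$u_y=u_x+\eta\,\pi_x. \tag{1}$$

Contract $y$ gives the manager a small share of the profit on $x$. When types are beliefs, (1) can be checked state by state, without reference to $\Theta$.

**Theorem 1.** *In every market that satisfies Assumptions 1 and 2:*

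*i) An equilibrium exists.*

*ii) In every equilibrium, the rent is $R^*$ and $\pi_x(\theta)=0$ on the support of $\mu$. In particular, payoffs depend on $F$ only through $\Theta$.*

*iii) Every contract that supports $R^*$ at a type earns at most zero on that type.*

Part iii) strengthens (E3). An entrant who just matches the equilibrium rents cannot profit from any type who is willing to come.

We now compute $R^*$. In a *belief market*, $\Theta$ is a set of distributions on a state space $\Omega$, compact in total variation, and payoffs are expectations of uniformly bounded state payoffs. The state space may be infinite. Payoffs extend linearly to signed measures. Let $C=\{\lambda\theta:\lambda\ge0,\ \theta\in\Theta\}$, and extend rents to $C$ by $R(\lambda\theta)=\lambda R(\theta)$.

Consider a path $z_t$ in $C$. By the envelope theorem, the rent changes along it at rate $u_x(\dot z_t)$, where $x$ is the contract chosen by $z_t$. That contract does not lose money, so the rent can fall at a rate of at most $L(z_t,\dot z_t)$, where

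$$L(z,\xi)\equiv\max_{x\in X}\,[\pi_x(z)-u_x(\xi)].$$

Every chain of potential imitators therefore places a ceiling on a type's rent. The next result shows that the rent equals the lowest such ceiling.

**Theorem 2.** *Consider a belief market in which $\Theta$ is convex.*

*i) For every $\theta\in\Theta$,*

$$R^*(\theta)=\inf\int_0^T L(z_t,\dot z_t)\,dt, \tag{2}$$

*where the infimum is over $T<\infty$ and piecewise continuously differentiable paths in $C$ with $z_0=\theta$ and $z_T=0$.*

*ii) Suppose that $\Omega$ is finite and $C$ has nonempty interior. Then $R^*$ is the largest Lipschitz, positively homogeneous function $U$ on $C$ such that, at almost every $z$, some contract has state utilities $u_x=\nabla U(z)$ and $\pi_x(z)\ge0$.*

Problem (2) is convex, because $L$ is a maximum of linear functions. Part ii) says that one may impose only the first-order incentive constraints, and the best solution is then globally incentive compatible. This contrasts with multidimensional monopoly screening, where global constraints typically bind (Rochet and Choné, 1998).

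### 4.2 The Role of Commitment

We return to the model of Section 3. Call a contract *liberal* if $a_i=m$ in every success state. A liberal contract with $m>0$ is generated by a binary signal that is always good in success states and is good with probability $a_j/m$ in failure state $j$.

**Proposition 3.**

*i) A liberal contract is credible at every belief at which its expected profit is nonnegative.*

*ii) Removing credibility from (E3) does not change that condition. Hence every equilibrium without commitment is an equilibrium of the market $(\Theta,F,X,u,\pi)$.*

*iii) Assumption 1 holds, and every contract with $a_j<1$ for all $j\in B$ is separable.*

Under a liberal system, the bad signal proves that the project will fail, so the firm scraps it. After the good signal, investing is the firm's only way to recover its hiring cost. The firm thus follows its own signal without having promised to do so.

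### 4.3 The Screening Effect under Competition

The first-best surplus from hiring type $\theta$ is

$$S(\theta)=\sum_{i\in G}(n_i-v)\theta_i-v\sum_{j\in B}\theta_j .$$

A sole employer would need almost no noise. With wages $c_i+\varepsilon(n_i-v)$ and false-positive rates $\varepsilon v/c_j$, a manager expects $\varepsilon S(\theta)$. Exactly the managers worth hiring gain from applying, and the firm obtains nearly all of the surplus.

A rival can attract these managers by offering them a share of that profit, as in (1), and a second rival can do the same to the first. This suggests a family of contracts with $du/d\tau=\pi$, starting from $u=0$. The solution is the liberal contract $x(\tau)$ with $m=1$ and

$$w_i=c_i+(1-e^{-\tau})(n_i-v),\qquad a_j=\frac{v}{k_j}\left(e^{\tau k_j/c_j}-1\right). \tag{3}$$

Define $\theta^t_i=e^{-t}\theta_i$ for $i\in G$ and $\theta^t_j=e^{tk_j/c_j}\theta_j$ for $j\in B$. Direct calculation gives

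$$\pi_{x(\tau)}(\theta)=S(\theta^\tau),\qquad u_{x(\tau)}(\theta)=\int_0^\tau S(\theta^t)\,dt. \tag{4}$$

The function $S(\theta^t)$ is strictly decreasing in $t$. If $S(\theta)>0$ and failure has positive probability, it has a unique zero $\tau(\theta)>0$.

**Theorem 4.** *Suppose that every $\theta\in\Theta$ with $S(\theta)>0$ satisfies:*

*(a) $(k_j+c_j)\theta_j\ge S(\theta)$ for all $j\in B$;*

*(b) $\theta^t\in C$ for $0\le t\le\tau(\theta)$.*

*Then there is an equilibrium in which types with $S(\theta)>0$ take $x(\tau(\theta))$ and all others are unemployed. Every equilibrium has the rent*

$$R(\theta)=\int_0^\infty\max\{S(\theta^t),0\}\,dt, \tag{5}$$

*and assigns these same contracts to all types in the interior of $C$ with $S(\theta)\neq0$.*

Condition (a) says that a firm which never detects one kind of failure creates no surplus. Condition (b) says that weaker versions of each manager are present. The set of all distributions that satisfy (a) also satisfies (b).

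Hiring is therefore efficient, and no good project is scrapped. The whole distortion consists of false positives. A manager with limited liability can share in a loss only by working on a project that fails, and a firm without commitment undertakes such a project only if it cannot recognize it.

Condition (a) excludes managers who almost never fail. In the binary model we can dispense with it. Let $\theta_1=v/n$. For $\theta\in[\theta_1,1)$, set $\rho=(n-v)\theta/[v(1-\theta)]$. Evaluating (3) at $\tau(\theta)$ gives the false-positive rate and the wage

$$q(\theta)=\frac vk\left(\rho^{k/(k+c)}-1\right),\qquad w(\theta)=c+(n-v)\left(1-\rho^{-c/(k+c)}\right).$$

Let $R_c(\theta)=\theta(w(\theta)-c)-(1-\theta)q(\theta)c$ for $\theta\ge\theta_1$, and let $R_c=q=0$ below $\theta_1$. Define $\bar\theta$ by $q(\bar\theta)=1$. A firm that always invests and attracts all types above $\theta$ breaks even at the wage

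$$w_u(\theta)=1-\frac{k+v}{\mathrm E[\tilde\theta\mid\tilde\theta\ge\theta]} .$$

**Theorem 5.** *In the binary model, let $F$ be atomless with support $[0,1]$. The equation*

$$\theta_0\,w_u(\theta_0)-c=R_c(\theta_0) \tag{6}$$

*has exactly one solution in $(0,\bar\theta)$. There is exactly one equilibrium allocation, and it has the following form.*

*i) Types below $\min\{\theta_1,\theta_0\}$ are unemployed.*

*ii) Each type with $\theta_1<\theta<\theta_0$ is hired at wage $w(\theta)$. His firm invests in every project that will succeed, and in a project that will fail with probability $q(\theta)\in(0,1)$.*

*iii) Types above $\theta_0$ are hired at wage $w_u(\theta_0)$ by firms that always invest.*

The three investment zones of Feng et al. reappear, but they are now spread across identical firms that choose different information systems. For example, let $k=c=0.2$, $v=0.1$, and $F$ be uniform. Then $\theta_1=1/6$ and $\theta_0\approx0.43$, and $q$ rises from $0$ to about $0.48$ over the middle zone. The middle zone is empty exactly when $\theta_1w_u(\theta_1)\ge c$, in which case no firm makes use of information.

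The top zone also shows that Assumption 2 cannot be dropped from Theorem 1. A firm that always invests has no noise left to add. Its managers therefore pool, and their rents depend on $F$.

## 5 Information Quality and Welfare

We stay in the setting of Theorem 5 and write $\theta_m=\mathrm E[\theta]$. Firms break even, so total surplus is $\mathrm E[R(\theta)]$.

### 5.1 The Social Value of Information

**Proposition 6.** *Fix $k$, $v$, and $F$, and let $c\to0$. The equilibrium rent converges uniformly to $\theta\max\{1-(k+v)/\theta_m,0\}$. Total surplus converges to $\max\{\theta_m-k-v,0\}$.*

The limit is the surplus available to a planner who observes neither types nor signals. The intuition is that a false positive destroys $k+c$ of surplus but deters an imitator only by $c$. When $c$ is small, screening is very wasteful, yet competition forces firms to use it.

### 5.2 Mandatory Information Quality

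Suppose that a regulator requires every firm's signal to reveal the state.

**Proposition 7.**

*i) If $n\theta_m\le v$, every equilibrium under the requirement has zero surplus. Without the requirement, every type above $\theta_1$ earns a positive rent.*

*ii) If $n\theta_m>v$, the requirement admits an equilibrium with rent $\theta(n-v/\theta_m)$. If $(1-k)\theta_m>v$ and $c$ is sufficiently small, every type $\theta>0$ strictly prefers it to the unregulated equilibrium.*

Noise is thus indispensable when the average manager is not worth hiring. When he is worth hiring, noise can be a cost of competition that regulation removes.

## 6 Conclusion

Competitive markets with adverse selection have unique equilibrium payoffs in any dimension when contracts can separate profitable from unprofitable types. When types form a convex set of beliefs, those payoffs solve a convex shortest-path problem. Applied to internal information, the theory predicts liberal systems that become noisier as managers become better.

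One case remains open. With more than two states and no condition such as (a), some firms may exhaust their capacity to add noise. Theorem 5 resolves the resulting pooling in the binary model, and we make no uniqueness claim for it beyond that model.

# Appendix

## A Extension: Insurance with Arbitrary Loss Distributions

Theorems 1 and 2 also apply to the market of Rothschild and Stiglitz. A consumer has wealth $e_\omega\in(\underline y,\overline y)$ in finitely many states and privately knows their distribution $\theta$. His utility $\phi$ is concave and continuously differentiable on $[\underline y,\overline y]$, with $\phi'>0$.

A contract is a lottery over consumption plans $y\in[\underline y,\overline y]^\Omega$. We identify it with its payoffs

$$u_x(\omega)=\mathrm E\phi(y_\omega)-\phi(e_\omega),\qquad \pi_x(\omega)=e_\omega-\mathrm Ey_\omega .$$

Fix $\bar e$ strictly between the lowest and highest wealth. Let $x(\tau)$ be the plan that solves

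$$\phi'(y_\omega)\,\frac{dy_\omega}{d\tau}=e_\omega-y_\omega,\qquad y_\omega(0)=\bar e .$$

It moves monotonically from full insurance to no insurance, $x(\infty)=0$.

**Proposition 8.** *Assumptions 1 and 2 hold for every compact $\Theta$. Equilibrium payoffs are therefore unique, and they are given by (2) if $\Theta$ is convex. If $\Theta$ consists of all distributions with expected wealth at least $\bar e$, then*

$$R^*(\theta)=\max_{\tau\in[0,\infty]}u_{x(\tau)}(\theta).$$

## B Proofs

### B.1 Proof of Theorem 1

**Part I: $R^*$ is safe and continuous, and satisfies (E3).** The zero function is safe, so $R^*\ge0$. Fix $\theta$. Take safe functions $R_l$ with $R_l(\theta)\to R^*(\theta)$, and contracts $x_l$ that support them at $\theta$ with $\pi_{x_l}(\theta)\ge0$. Any limit point of $(x_l)$ supports $R^*$ at $\theta$ and earns at least zero there. Thus $R^*$ is safe.

It follows that $R^*$ is the maximum of $u_x$ over the compact set $\{x:u_x\le R^*\}$, so it is continuous. If $x$ violated (E3), then $\max\{R^*,u_x\}$ would be a larger safe function. This part uses neither assumption.

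**Part II: cream-skimming.** *Let $R\ge0$ be continuous and satisfy (E3). If a separable contract $x$ supports $R$ at $\theta$, then $\pi_x(\theta)\le0$.*

Suppose that $\pi_x(\theta)>0$, and take $y$ from the definition of separability. Let $y'=(1-\gamma)y+\gamma x^0$, with $\gamma>0$ small enough that $u_{y'}(\theta)>R(\theta)$. On $\{\pi_x\le0\}$,

$$u_{y'}\le(1-\gamma)R+\gamma u_{x^0}<R .$$

Hence $\pi_x$ has a positive minimum on the compact set $A=\{u_{y'}\ge R\}$.

Let $x'=(1-\varepsilon)x+\varepsilon y'$. Then $u_{x'}(\theta)>R(\theta)$. Because $u_x\le R$, we also have $\{u_{x'}\ge R\}\subseteq A$. For small $\varepsilon>0$, $\pi_{x'}>0$ on $A$. This contradicts (E3).

**Part III: every such $R$ satisfies $R\ge R^*$.** Suppose not. Let $\delta$ be the smallest number in $[0,1]$ with

$$(1-\delta)R^*+\delta u_{x^0}\le R .$$

Then $0<\delta<1$, and by compactness equality holds at some $\theta$. Since $u_{x^0}<0\le R$, we have $R^*(\theta)>0$.

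Let $x$ support $R^*$ at $\theta$ with $\pi_x(\theta)\ge0$. Assumption 1 gives $\pi_{x^0}(\theta)>0$. The contract $(1-\delta)x+\delta x^0$ therefore supports $R$ at $\theta$ and earns a positive profit there. It is separable by Assumption 2, which contradicts Part II. Note that Assumption 2 was needed only for a contract with positive weight on $x^0$.

**Part IV: conclusion.** Parts I and II and Assumption 2 give statement iii).

For ii), take any equilibrium. Its rent $R$ is continuous, so (E1) implies that $x$ supports $R$ at $\theta$ for every $(\theta,x)\in\operatorname{supp}\mu$. Part II and Assumption 2 give $\pi_x(\theta)\le0$ on this support. Aggregate profit is zero, so $\pi_x(\theta)=0$ almost surely, and by continuity on the whole support. The support is compact and $F$ has full support, so every type appears in it. Hence $R$ is safe and $R\le R^*$. Part III gives equality.

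For i), assign to each $\theta$ the contracts that support $R^*$ at $\theta$ and earn at least zero there. This correspondence has nonempty values and a compact graph, so it has a Borel selection $x(\theta)$. Let $\mu$ be the distribution of $(\theta,x(\theta))$. Its support lies in the graph and includes every type, so its rent is $R^*$ and (E1) holds. Statement iii) gives (E2), and Part I gives (E3). $\square$

### B.2 Proof of Theorem 2

Let $K$ bound the state payoffs, and let $\|\cdot\|$ be the total variation norm. The function $L$ is nonnegative, convex, positively homogeneous, and $K$-Lipschitz in each argument. For $z\in C$, let $V(z)$ be the infimum in (2) over paths from $z$ to $0$.

**Part I: the upper bound.** *For every safe $R$ and every piecewise continuously differentiable path in $C$,*

$$R(z_0)\le R(z_T)+\int_0^TL(z_t,\dot z_t)\,dt. \tag{7}$$

*This does not require $\Theta$ to be convex.*

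On $C$, $R$ is a maximum of $K$-Lipschitz linear functions, so $t\mapsto R(z_t)$ is Lipschitz. Take an interior time $t$ at which both this map and the path are differentiable. Choose $x$ with $u_x\le R$, $u_x(z_t)=R(z_t)$, and $\pi_x(z_t)\ge0$. The function $s\mapsto R(z_s)-u_x(z_s)$ is minimized at $t$. Therefore

$$-\frac{d}{dt}R(z_t)=-u_x(\dot z_t)\le\pi_x(z_t)-u_x(\dot z_t)\le L(z_t,\dot z_t).$$

Integration gives (7). In particular, $R^*\le V$.

**Part II: $V$ is convex, positively homogeneous, and Lipschitz.** Moving from $z$ to $z'$ along a segment in time $h$ costs at most

$$Kh\max\{\|z\|,\|z'\|\}+K\|z-z'\| .$$

Letting $h\to0$ shows that $V$ is finite and $K$-Lipschitz. Clearly $V\ge0$, and scaling a path scales its cost.

Given two paths that end at zero, extend the shorter one by resting at zero, which is free. Their sum stays in the convex cone $C$ and costs at most the sum of their costs. Thus $V$ is subadditive, and hence convex.

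**Part III: $V$ is safe.** Fix $\theta$ and a finite set $A\subseteq\Theta$ that contains it. Let $C_A$ be the convex cone generated by $A$, and let $E$ be its span. The restriction of $V$ to $C_A$ is convex, so it is differentiable on a dense subset of the interior of $C_A$ in $E$.

Let $z$ be such a point, with derivative $p\in E^*$. Homogeneity and convexity give $p(z)=V(z)$ and $p\le V$ on $C_A$. For $\xi\in E$ and small $h>0$,

$$V(z)\le\int_0^hL(z+t\xi,\xi)\,dt+V(z+h\xi).$$

Subtracting $V(z)$, dividing by $h$, and letting $h\to0$ yields

$$\max_{x\in X}\,\big[\pi_x(z)+(p-u_x)(\xi)\big]\ge0\quad\text{for all }\xi\in E. \tag{8}$$

We claim that some $x$ has $u_x=p$ on $E$ and $\pi_x(z)\ge0$. Otherwise, the compact convex set $\{(p-u_x|_E,\ \pi_x(z)):x\in X\}$ is disjoint from the ray $\{0\}\times[0,\infty)$. Strict separation then gives $\xi\in E$ and $\lambda\ge0$ with

$$\max_{x\in X}\,\big[\lambda\pi_x(z)+(p-u_x)(\xi)\big]<0 .$$

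This inequality survives a small increase in $\lambda$, so we may take $\lambda>0$. Dividing by $\lambda$ contradicts (8), which proves the claim.

Now let $z\to\theta$ through points of differentiability, and take a limit point of the corresponding contracts. It satisfies

$$u_x(\theta)=V(\theta),\qquad \pi_x(\theta)\ge0,\qquad u_x\le V\text{ on }A .$$

As $A$ varies, these conditions define closed subsets of $X$ with the finite intersection property. Some contract therefore satisfies them for all $A$. Thus $V$ is safe and $V\le R^*$, which proves i).

**Part IV: local constraints.** Let $U$ have the property in ii). Then, for almost every $z$, $-\nabla U(z)\cdot\xi\le L(z,\xi)$ for all $\xi$. Fix a path from $\theta$ to $0$. By Fubini's theorem, for almost every $d$ in the interior of $C$, this inequality holds at $z_t+d$ for almost every $t$. Hence

$$U(\theta+d)-U(d)\le\int_0^TL(z_t+d,\dot z_t)\,dt .$$

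Letting $d\to0$ and minimizing over paths gives $U\le V=R^*$. Finally, $R^*$ itself has the property, because a contract that supports it at an interior point of differentiability has $u_x=\nabla R^*$. $\square$

### B.3 Proof of Proposition 3

i) The case $m=0$ is trivial, so let $m>0$ and use the binary signal of Section 4.2, with wages $b_i/m$. The bad signal reveals failure, so scrapping is optimal. The expected gain from investing on the good signal, weighted by that signal's probability, is $\mathrm E[\pi_x]/m+v>0$. Hence investing is optimal.

ii) Suppose that $x$ violates (E3) without the credibility requirement. In each success state, raise $a_i$ to $m$ and raise $b_i$ by $c_i(m-a_i)$. The new contract is feasible and liberal. It has the same utilities and weakly higher profits in every state. By i), it is credible at every belief on $\{u_x\ge R\}$, so it violates (E3) as stated.

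iii) Total surplus under any contract is

$$u_x(\theta)+\pi_x(\theta)=mS(\theta)-\sum_{i\in G}\theta_in_i(m-a_i)-\sum_{j\in B}\theta_j(k_j+c_j)a_j. \tag{9}$$

Let $x^0$ have $m=a_i=1$, $a_j=\varepsilon\in(0,1)$, and no pay. Then $u_{x^0}<0$ and

$$\pi_{x^0}(\theta)=S(\theta)+\sum_ic_i\theta_i-\varepsilon\sum_jk_j\theta_j .$$

If $u_x(\theta)>0$ and $\pi_x(\theta)\ge0$ for some $x$, then (9) gives $S(\theta)>0$. Thus $\sum_in_i\theta_i>v$, which bounds $\sum_ic_i\theta_i$ away from zero. Assumption 1 therefore holds for small $\varepsilon$.

The feasible utility vectors form the box $\prod_i[-c_i,r_i-c_i]\times\prod_j[-c_j,0]$. Let $a_j<1$ for all $j$. A coordinate of $u_x$ can be at an endpoint in only three ways.

- If $u_x(i)=r_i-c_i$, then $\pi_x(i)=-k_i-v<0$.
- If $u_x(i)=-c_i$, then $\pi_x(i)=r_i-k_i-v>0$.
- If $u_x(j)=0$, then $\pi_x(j)=-vm\le0$.

Hence $u_x+\eta\pi_x$ lies in the box for small $\eta>0$, and (1) holds. $\square$

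### B.4 Proof of Theorem 4

**Part I: rents.** If $a_j=1$ for some $j$, then $m=1$, and (9) and condition (a) give $u_x+\pi_x\le0$ on $\Theta$. Together with Proposition 3, this verifies Assumptions 1 and 2. By Proposition 3 and Theorem 1, every equilibrium has rent $R^*$ and earns zero profit on each type.

Along the path $z_t=\theta^t$, we have $\dot z_i=-z_i$ and $\dot z_j=(k_j/c_j)z_j$. Pay and false positives then cancel:

$$\pi_x(z)-u_x(\dot z)=\sum_iz_in_ia_i-vm\sum_\omega z_\omega .$$

It follows that $L(z_t,\dot z_t)=\max\{S(z_t),0\}$. By (9), a safe function vanishes wherever $S\le0$. Applying (7) with $T=\tau(\theta)$, as condition (b) permits, shows that every safe function is at most (5).

Conversely, let $S(\theta)>0$. By (4), $\tau(\theta)$ maximizes $u_{x(\tau)}(\theta)$ over $\tau\ge0$. It gives the manager the payoff (5) and the firm zero. The identity (9) then implies $\theta_j(k_j+c_j)a_j<S(\theta)$, so $a_j<1$ by (a), and the contract is feasible. Types with $S(\theta)\le0$ weakly prefer the null contract to every $x(\tau)$.

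Hence (5) is safe and equals $R^*$. The stated allocation satisfies (E1), satisfies (E2) by Proposition 3 i), and satisfies (E3) by Part I of B.1.

**Part II: contracts.** Let $(\theta,x)$ lie in the support of an equilibrium, so that $\pi_x(\theta)=0$. If $S(\theta)<0$, then (9) forces $m=0$.

If $S(\theta)>0$ and $\theta$ is interior, then (5) is differentiable at $\theta$ by the implicit function theorem. Both $x$ and $x(\tau(\theta))$ support it there, so they have the same state utilities and hence the same $a_j$. They also generate the same surplus. Equation (9) then forces $m=a_i=1$, and the two contracts coincide. $\square$

### B.5 Proof of Theorem 5

Write $a_0$ for the investment probability in the failure state, and call a contract *blind* if $a_0=1$. If $y$ is blind and $x$ is any contract, then

$$\frac{u_y(\theta)-u_x(\theta)}{\theta}=\text{constant}-c\,\big(1-a_0(x)\big)\frac{1-\theta}{\theta}. \tag{10}$$

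This expression is nondecreasing in $\theta$, and strictly increasing unless $x$ is blind. By (4), $R_c$ equals (5) on $[0,1)$.

**Part I: the cutoff.** Equation (6) reads $w_u(\theta)=(c+R_c(\theta))/\theta$. The left side is continuous and increasing. The envelope theorem gives $\theta R_c'-R_c=cq$, so the right side has derivative $-c(1-q)/\theta^2<0$ on $(0,\bar\theta)$.

The right side diverges at zero. At $\bar\theta$, zero profit shows that it equals $1-(k+v)/\bar\theta<w_u(\bar\theta)$. There is therefore exactly one solution.

**Part II: existence.** The wage $w_u(\theta_0)$ lies in $(0,1)$ by (6). Equations (4), (6), and (10) give (E1). All the stated contracts are liberal and break even, which gives (E2).

Part I of B.4, with feasibility now following from $q<1$, shows that $R_c$ is the largest safe function for the type space $[0,\theta_0]$. It therefore satisfies (E3) on that space. By (10), a contract that strictly attracts a type above $\theta_0$ also strictly attracts $\theta_0$. Any violation of (E3) on $[0,1]$ would thus be a violation on $[0,\theta_0]$.

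**Part III: uniqueness.** Take any equilibrium, with rent $R$. By Proposition 3, every contract that is not blind is separable. This includes every mixture with positive weight on $x^0$, so Part III of B.1 gives $R\ge R^*$.

Let $\bar x=x(\tau(\bar\theta))$, which is blind. The function $\max_{0\le\tau\le\tau(\bar\theta)}u_{x(\tau)}$ is safe, because types above $\bar\theta$ choose $\bar x$ and are profitable under it. Hence $R\ge R_c$ on $[0,\bar\theta]$, and $R\ge u_{\bar x}$ everywhere.

Let $\hat\theta$ be the lowest type paired with a blind contract in $\operatorname{supp}\mu$, with $\hat\theta=1$ if there is none. Type $0$ gets $-c$ from a blind contract, so $\hat\theta>0$.

Contracts that are not blind form a relatively open set. By Part II of B.1 and (E2), they earn exactly zero at every point of the support. Thus $R$ is safe for the type space $[0,\hat\theta]$, where the endpoint is covered by taking limits. The upper bound in B.4 now gives

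$$R=R_c\quad\text{on }[0,\min\{\hat\theta,\bar\theta\}].$$

Suppose that $\hat\theta>\bar\theta$. A type in $(\bar\theta,\hat\theta)$ then takes a contract $x$ that is not blind, and he weakly prefers it to $\bar x$. By (10), $u_x(\bar\theta)>u_{\bar x}(\bar\theta)=R(\bar\theta)$, a contradiction. Hence $\hat\theta\le\bar\theta$. By (10) again, all types above $\hat\theta$ take blind contracts.

A blind contract that breaks even has a wage below $1-k$. It can scrap a project only after a signal that reveals success, so credibility requires that it always invest. Managers choose the highest wage among such contracts. All types above $\hat\theta$ therefore take the same contract, and (E2) sets its wage at $w_u(\hat\theta)$.

Since $R(\hat\theta)=R_c(\hat\theta)$, the type $\hat\theta$ solves (6), and Part I gives $\hat\theta=\theta_0$. Part II of B.4 identifies the contracts of the lower types. $\square$

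### B.6 Proof of Propositions 6 and 7

**Proposition 6.** Write $w=w_u(\theta_0)$. As $c\to0$,

$$R_c(\bar\theta)\le w(\bar\theta)-c=(n-v)\left[1-(1+k/v)^{-c/k}\right]\to0 .$$

Equation (6) gives $\theta_0w\to0$. It also gives $|R(\theta)-\theta w|\le c+R_c(\bar\theta)$ for all $\theta$.

Let $(\theta^*,w^*)$ be a limit point of $(\theta_0,w)$. Then $\theta^*w^*=0$ and $w^*\ge\max\{1-(k+v)/\theta_m,0\}$. If $w^*=0$, this bound holds with equality. If $w^*>0$, then $\theta^*=0$, so $w^*=1-(k+v)/\theta_m$ and equality holds again. Taking expectations gives the limit of total surplus.

**Proposition 7.** Under the requirement, credibility implies $a_0=0$. Thus $R(\theta)=\theta\bar u$ for some $\bar u\ge0$. If $\bar u>0$, almost every type takes a contract with $m>0$. By (E2) and (9), almost every contract then has $n\,\mathrm E[\theta\mid x]>v$, so $n\theta_m>v$. This proves the first claim in i). The second follows from Theorem 5.

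If $n\theta_m>v$, let all types be hired at the wage $1-k-v/\theta_m$. This contract is credible, breaks even, and yields the stated rent. Any better credible contract also attracts the unprofitable types below $v/n$, so (E3) holds.

The unregulated rent is convex and vanishes at zero, so it is at most $\theta R(1)$. Suppose that $(1-k)\theta_m>v$. By Proposition 6,

$$\lim_{c\to0}R(1)=\max\{1-(k+v)/\theta_m,0\}<1-k-v/\theta_m=\lim_{c\to0}\,(n-v/\theta_m).$$

This proves ii). $\square$

### B.7 Proof of Proposition 8

The plan $y\equiv\underline y$ satisfies Assumption 1. The feasible utility vectors form a box. Profit is positive in any state where utility is at its floor, and negative in any state where it is at its ceiling. Hence (1) holds for every contract, and Theorems 1 and 2 apply.

Now let $\Theta=\{\theta:\sum_\omega\theta_\omega e_\omega\ge\bar e\}$. By construction, $du_{x(\tau)}/d\tau=\pi_{x(\tau)}$. A type's preferred $\tau$ therefore earns zero profit if it is interior or infinite, and it earns $\sum_\omega\theta_\omega e_\omega-\bar e\ge0$ if it is zero. The stated maximum is thus safe.

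For the reverse inequality, let

$$D_\omega(s)=\exp\int_0^s\frac{d\sigma}{\phi'(y_\omega(\sigma))},\qquad\text{so that}\qquad \pi_{x(s)}(\omega)=\frac{e_\omega-\bar e}{D_\omega(s)} .$$

Fix a finite $\tau$ with $\pi_{x(\tau)}(\theta)\ge0$, and set $z_{t,\omega}=\theta_\omega D_\omega(\tau-t)/D_\omega(\tau)$ for $t\in[0,\tau]$. By concavity, $D_\omega(s)\ge e^{s/\phi'(\bar e)}$ when $e_\omega\ge\bar e$, and the opposite inequality holds otherwise. Hence

$$\sum_\omega z_{t,\omega}(e_\omega-\bar e)=\sum_\omega\theta_\omega\,\pi_{x(\tau)}(\omega)\,D_\omega(\tau-t)\ \ge\ e^{(\tau-t)/\phi'(\bar e)}\,\pi_{x(\tau)}(\theta)\ \ge\ 0,$$

so the path stays in $C$.

Since $\dot z_{t,\omega}=-z_{t,\omega}/\phi'(y_\omega(\tau-t))$, concavity shows that $x(\tau-t)$ attains the maximum in $L(z_t,\dot z_t)$. Consequently $L(z_t,\dot z_t)=-\frac{d}{dt}u_{x(\tau-t)}(z_t)$, and (7) gives

$$R^*(\theta)-u_{x(\tau)}(\theta)\le R^*(z_\tau)-u_{x(0)}(z_\tau).$$

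We have $\phi(y)-\phi(\bar e)\le\phi'(\bar e)(y-\bar e)$, and $R^*$ is supported at $z_\tau$ by a contract that does not lose money. The right side is therefore at most

$$\phi'(\bar e)\sum_\omega z_{\tau,\omega}(e_\omega-\bar e)=\phi'(\bar e)\,\pi_{x(\tau)}(\theta).$$

If $\pi_{x(\tau)}(\theta)$ has a zero, choose that $\tau$. Otherwise it is positive for all $\tau$ and tends to zero, and we let $\tau\to\infty$. In both cases $R^*(\theta)\le\max_\tau u_{x(\tau)}(\theta)$. $\square$
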